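\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\PA}{\widehat{\mathscr{A}}}
\newcommand{\PB}{\widehat{\mathscr{B}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lan}{\mathrm{lan}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\lax}[1]{\int_{\mathrm{lax}}^{#1}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\step}[1]{\smallskip\textsc{#1}}

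\begin{document}
\title{Lax Familial Representability via Wide Pullbacks and Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coproducts of representables have two classical descriptions: by generic factorizations, and by preservation of connected limits. Walker extended the first to dimension two, where coproducts are replaced by lax conical colimits. Here we supply the second.

A pseudofunctor on a complete bicategory is lax familial if and only if it satisfies a solution set condition and preserves wide pullbacks and fibrations. With one further condition, no terminal object is needed. For small bicategories we assume no limits beyond Cauchy completeness of the domain: a pseudofunctor is lax familial if and only if left Kan extension along it preserves wide pullbacks and fibrations.

Finally, we show that no criterion by preservation of limits alone is possible.
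\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing lax familial pseudofunctors without first having to find their generic morphisms.

\subsection{Two descriptions of familial representability}

Diers \cite{Diers} gave two tests for a functor $F\colon\mathcal{A}\to\Set$ to be a coproduct of representables; see also \cite{CJ}. The first asks that every element of $F$ be the image of a generic element. The second applies when $\mathcal{A}$ has connected limits, and asks that $F$ preserve them and satisfy a solution set condition. The second test is an existence theorem, since it produces the generic elements which the first one assumes.

In dimension two, Walker \cite{Walker} considers the pseudofunctors $F\colon\A\to\Cat$ which are \emph{lax conical colimits of representables},
\begin{equation}\label{eq:form}
F\simeq\lax{m\in\M}\A(P_m,-),
\end{equation}
for a category $\M$ and a pseudofunctor $P\colon\M\to\A$. A pseudofunctor $T\colon\A\to\B$ is \emph{lax familial} when each $\B(X,T-)$ has this form, coherently in $X$. Walker's main theorems \cite[Theorems 3.12 and 4.10]{Walker} generalize the first test. They require lax generic factorizations to exist, and generic cells to compose.

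\subsection{The problem with limit preservation}

The second test has no literal generalization. The pseudofunctors preserving a given class of limits are closed under pullbacks, and those of the form \eqref{eq:form} are not (Example \ref{ex:nolimits}). Some condition of a different kind is therefore needed.

A candidate is preservation of fibrations. Weber \cite{Weber} showed that his familial 2-functors preserve fibrations, and also bicategorical pullbacks; see also \cite[Section 4]{FL}. We will prove a converse, in Walker's more general setting.

Two other lines of work are close to ours. Brown \cite{BrownThesis,BrownTalk} constructs free cocompletions of 2-categories under oplax colimits, and describes the corresponding weights as coalgebras and through their 2-categories of elements. Osmond \cite{Osmond} relates local right biadjoints to generic factorizations of the pseudo kind. We know of no earlier characterization of lax familial representability by preservation properties.

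\subsection{Main results and structure of the paper}

The following adds two equivalent conditions to Walker's theorem. Its terms are defined in Section \ref{sec:background}.

\begin{mainthm}
Let $T\colon\A\to\B$ be a pseudofunctor.
\begin{enumerate}
\item[(A)] Suppose that $\A$ has wide pullbacks, equalizers and powers by $\two$. Then $T$ is lax familial if and only if it satisfies the solution set condition, preserves wide pullbacks and fibrations, and is full on equalizers. The last condition may be omitted when $\A$ has a terminal object.
\item[(B)] Suppose that $\A$ and $\B$ are small and that $\A$ is Cauchy complete. Then $T$ is lax familial if and only if
\[
\lan_T\colon[\A^{\op},\Cat]\to[\B^{\op},\Cat]
\]
preserves wide pullbacks and fibrations.
\end{enumerate}
\end{mainthm}

Preservation of fibrations means only that each fibration is sent to a fibration. Nothing is assumed about the images of cartesian 2-cells, maps of fibrations, or powers.

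The main work is in Section \ref{sec:factor}. There we show that if $F$ preserves pullbacks and fibrations, then each category $FC$ carries a factorization system whose left class consists of the morphisms induced by 2-cells of $\A$.

In Section \ref{sec:colimits} we use this to characterize lax conical colimits of representables (Theorem \ref{thm:F}). In Section \ref{sec:familial} we deduce (A), which is Theorem \ref{thm:T}.

In Section \ref{sec:general} we remove the completeness hypothesis and prove (B), which is Theorem \ref{thm:lan}. We also find, for each infinite regular cardinal $\lambda$, the weights whose colimits preserve fibrations and $\lambda$-small wide pullbacks (Theorem \ref{thm:flat}).

In Section \ref{sec:examples} we show that fibrations cannot be replaced by any class of limits, that the size of the wide pullbacks cannot be bounded, and that the condition on equalizers is needed when there is no terminal object.

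\section{Background}\label{sec:background}

We first fix our conventions on limits and fibrations, and then recall what we need about lax conical colimits and lax generics.

\subsection{Limits}

Bicategories are locally small, and indexing categories are small. We write $[\A,\Cat]$ for the 2-category of pseudofunctors, pseudonatural transformations and modifications.

All limits and colimits are bicategorical. Thus a pullback in $\Cat$ is an iso-comma category, and the equalizer of functors $f,g$ is the category of pairs $(c,fc\cong gc)$. A \emph{wide pullback} is the limit of a small family of 1-cells with common codomain. All our notions are invariant under equivalence, so we treat bicategories as 2-categories and $\Cat$-valued pseudofunctors as 2-functors, and we suppress canonical isomorphisms. For morphisms of a category, $\varphi\cong\psi$ means isomorphism in the arrow category.

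The power $C^{\two}$ of an object by the category $\two=\{0\to1\}$ has a universal 2-cell $\partial\colon d_0\Rightarrow d_1\colon C^{\two}\to C$. The identity 2-cell gives $i\colon C\to C^{\two}$, and $d_1\dashv i\dashv d_0$. The unit $\eta\colon1\Rightarrow i\,d_1$ and the counit $\varepsilon\colon i\,d_0\Rightarrow1$ satisfy
\[
d_0\eta=\partial,\qquad d_1\eta=1,\qquad d_0\varepsilon=1,\qquad d_1\varepsilon=\partial .
\]

\begin{defn}
A pseudofunctor $F\colon\A\to\Cat$ satisfies the \emph{solution set condition} if there is a small family of elements $x_k\in FA_k$ such that every element of $F$ is isomorphic to some $Ff(x_k)$. It is \emph{full on equalizers} if each comparison functor $F(\mathrm{Eq}(f,g))\to\mathrm{Eq}(Ff,Fg)$ is full. We say that $T\colon\A\to\B$ has one of these properties if every $\B(X,T-)$ has it.
\end{defn}

\subsection{Fibrations}

Fibrations are meant in the sense of Street \cite{Street}. So a functor $p$ is a \emph{fibration} if every morphism $b\to pe$ is an isomorphism $b\cong pe'$ followed by the image of a $p$-cartesian morphism $e'\to e$.

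A 1-cell $p\colon E\to B$ of $\A$ is a fibration if each $\A(X,p)$ is one and cartesian 2-cells are stable under precomposition with 1-cells. A square $p'j\cong gp$ between fibrations is a \emph{map of fibrations} if $j$ sends $p$-cartesian 2-cells to $p'$-cartesian ones.

We use the following standard facts; see \cite{Street,Streicher}.
\begin{enumerate}
\item[(F1)] A pullback of a fibration $E\to B$ is a fibration, and its cartesian 2-cells are those whose image in $E$ is cartesian.
\item[(F2)] If $r$ and $p$ are composable fibrations, then $pr$ is a fibration, and $r$ sends $pr$-cartesian morphisms to $p$-cartesian ones.
\item[(F3)] Let $t$ be a fully faithful functor with a left adjoint, and let $p$ be a functor inverting the unit. Then $t$ sends $pt$-cartesian morphisms to $p$-cartesian ones. Indeed, a test object may be replaced by its reflection.
\item[(F4)] The comma object $B/g$ of $g\colon C\to B$ is the pullback of $d_1\colon B^{\two}\to B$ along $g$. The projection $B/g\to B$ induced by $d_0$ is a fibration, whose cartesian 2-cells are those inverted by $B/g\to C$. In particular $d_0$ is a fibration.
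\item[(F5)] In a bicategory with comma objects, $p\colon E\to B$ is a fibration if and only if the canonical 1-cell $E\to B/p$ has a right adjoint over $B$.
\item[(F6)] A 1-cell $p\colon E\to Z$ of $[\B^{\op},\Cat]$ is a fibration if and only if each $p_X$ is a fibration and each $Ef$ preserves cartesian morphisms. Necessity follows from the Yoneda lemma. Conversely, the condition on $Ef$ says that the pointwise right adjoints of (F5) are pseudonatural.
\end{enumerate}

\subsection{Lax conical colimits}

For $H\colon\M^{\op}\to\Cat$, we follow \cite{Walker} in writing $\lax{m\in\M}Hm$, or just $\int H$, for the Grothendieck construction. Its objects are pairs $(m,a\in Hm)$. A morphism $(m,a)\to(n,b)$ is a pair $(u\colon m\to n,\ \theta\colon a\to Hu(b))$.

The pseudofunctor $\int\colon[\M^{\op},\Cat]\to\Cat$ is a weighted colimit, and so is cocontinuous. It induces a biequivalence between $[\M^{\op},\Cat]$ and the bicategory of fibrations over $\M$ and maps of fibrations over $\M$.

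\begin{lem}\label{lem:groth}
The pseudofunctor $\int$ preserves wide pullbacks and fibrations, and is full on equalizers. For a fibration $p$, a morphism $(u,\theta)$ is $\int p$-cartesian if and only if $\theta$ is $p_m$-cartesian.
\end{lem}

\begin{proof}
Let $g_k\colon H_k\to H$ be a family. The Grothendieck construction of its wide pullback is the full subcategory of the wide pullback of the $\int g_k$ on those objects whose structure isomorphisms lie over identities of $\M$. Every object is isomorphic to one of these, by transport along isomorphisms of $\M$. For an equalizer we likewise obtain a full subcategory.

Let $p\colon E\to H$ be a fibration. If $\theta$ is $p_m$-cartesian, then so are all its restrictions by (F6), and hence $(u,\theta)$ is cartesian. A morphism $(u,\theta_0)\colon(m,a)\to(n,p_ne)$ has a lift of this form, obtained by lifting $\theta_0$ at $Eu(e)$. Uniqueness of cartesian lifts gives the last claim.
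\end{proof}

In \eqref{eq:form}, an object of $FC$ is a pair $(m,x\colon P_m\to C)$, and a morphism $(m,x)\to(n,y)$ is a pair $(u,\theta\colon x\Rightarrow yP_u)$. The following notions make sense for every $F$.

\begin{defn}
Let $F\colon\A\to\Cat$ be a pseudofunctor. A morphism of $FC$ is \emph{vertical} if it is isomorphic to $(F\alpha)_x$ for some 2-cell $\alpha\colon f\Rightarrow g\colon A\to C$ and some $x\in FA$. It is \emph{horizontal} if it is right orthogonal to every vertical morphism of $FC$.
\end{defn}

\begin{rem}\label{rem:model}
Let $F$ be as in \eqref{eq:form}. Since $(F\alpha)_{(m,x)}=(1,\alpha x)$, a morphism $(u,\theta)$ is vertical exactly when $u$ is invertible. The horizontal morphisms are then the cartesian morphisms of the fibration $FC\to\M$, that is, those with $\theta$ invertible.
\end{rem}

\subsection{Lax generic factorizations}

A pseudofunctor $T\colon\A\to\B$ is \emph{lax familial} \cite[Definition 4.1]{Walker} if there are pseudofunctors $\M_{(-)}\colon\B^{\op}\to\Cat$ and $P\colon\lax{X\in\B}\M_X\to\A$ with equivalences
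\[
\B(X,T-)\simeq\lax{m\in\M_X}\A(P^X_m,-),
\]
which we understand to be pseudonatural in $X$.

We need Walker's generics only when $\B(X,T-)$ is already known to have the form \eqref{eq:form}. In that case they are identified in the proof of \cite[Theorem 3.12]{Walker}. The \emph{lax-generic} 1-cells $\delta\colon X\to TA$ are the elements $(m,x)$ with $x$ an equivalence. The \emph{generic cells} $Th\cdot\delta\Rightarrow z$ out of such a $\delta$ are the morphisms $(u,\theta)$ with $\theta$ invertible, that is, the horizontal ones.

\begin{thm}[{Walker \cite[Theorems 3.12 and 4.10]{Walker}}]\label{thm:walker}
A pseudofunctor $T\colon\A\to\B$ is lax familial if and only if both of the following hold:
\begin{enumerate}
\item each $\B(X,T-)$ is a lax conical colimit of representables;
\item for lax-generic $\delta,\sigma,\omega$ and generic cells $\theta\colon Th\cdot\delta\Rightarrow\sigma f$ and $\phi\colon Tk\cdot\sigma\Rightarrow\omega g$, the pasting $\phi f\circ(Tk\cdot\theta)$ is a generic cell.
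\end{enumerate}
\end{thm}

\section{Pseudofunctors preserving pullbacks and fibrations}\label{sec:factor}

Throughout this section $\A$ has pullbacks and powers by $\two$, and $F\colon\A\to\Cat$ preserves pullbacks and fibrations. Our goal is to show that the vertical and horizontal morphisms of $F$ behave as they do in Remark \ref{rem:model}. The first step is to control cartesian morphisms, which the hypothesis does not mention.

\begin{lem}\label{lem:maps}
The pseudofunctor $F$ preserves maps of fibrations.
\end{lem}

\begin{proof}
By (F1), a map of fibrations is a map over a fixed base followed by a pullback square, and $F$ sends that square to a map of fibrations. So it is enough to consider a map $j\colon E\to E'$ between fibrations $p=p'j$ and $p'$ over $B$.

\step{A factorization of $j$.} Let $J$ be the pullback of the canonical 1-cell $E'/j\to B^{\two}$ along $i\colon B\to B^{\two}$. A 1-cell into $J$ amounts to a triple $(e',e,\alpha\colon e'\Rightarrow je)$ with $p'\alpha$ invertible. Let $r\colon J\to E'$ and $s\colon J\to E$ be the projections, and define $t\colon E\to J$ by $e\mapsto(je,e,1)$. Then $j\cong rt$, and $s\dashv t$ with invertible counit. The unit has components $(\alpha,1)$, so it is inverted by $p'r$.

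\step{The 1-cell $r$ is a fibration.} We work in $\A(X,J)$. We claim that
\[
(\beta,\chi)\colon(b',b,\delta)\to(e',e,\alpha)
\]
is $r$-cartesian whenever $\chi$ is $p$-cartesian. Let $(\beta\mu,\chi_1)\colon(c',c,\zeta)\to(e',e,\alpha)$ be given, where $\mu\colon c'\Rightarrow b'$. We need a unique $\omega\colon c\Rightarrow b$ with
\[
\chi\omega=\chi_1,\qquad j\omega\circ\zeta=\delta\mu .
\]
The second equation forces $p\omega=p'(\delta\mu)\circ(p'\zeta)^{-1}$. The composite of this 2-cell with $p\chi$ is $p\chi_1$, so it has exactly one lift $\omega$ with $\chi\omega=\chi_1$. The two sides of the second equation then have the same image under $p'$, and the same composite with the $p'$-cartesian 2-cell $j\chi$. Hence they agree, which proves the claim.

Now let $(e',e,\alpha)$ and $\beta\colon b'\Rightarrow e'$ be given. Choose a $p$-cartesian $\chi\colon b\Rightarrow e$ and an invertible $\iota\colon p'b'\Rightarrow pb$ with $p\chi\circ\iota=p'(\alpha\beta)$. As $j\chi$ is cartesian, there is a $\delta\colon b'\Rightarrow jb$ over $\iota$ with $j\chi\circ\delta=\alpha\beta$. So $(\beta,\chi)$ is an $r$-cartesian lift of $\beta$. Lifts of this form are stable under precomposition, so $r$ is a fibration.

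\step{Conclusion.} By (F3), $Ft$ sends $Fp$-cartesian morphisms to $F(p'r)$-cartesian ones. Since $Fr$ and $Fp'$ are fibrations, $Fr$ sends these to $Fp'$-cartesian ones by (F2).
\end{proof}

Consider the comparison functor
\[
\kappa\colon F(C^{\two})\to(FC)^{\two},\qquad w\mapsto(F\partial)_w .
\]
Its essential image consists of the vertical morphisms.

Given $\varphi\colon a\to b$ in $FC$, choose an $Fd_0$-cartesian lift $\chi\colon w\to Fi(b)$ of $\varphi$, and identify $Fd_0(w)$ with $a$. Naturality of $F\partial$ at $\chi$ gives the \emph{canonical factorization}
\[
\varphi=\varphi^{\hh}\circ\varphi^{\vv},\qquad\varphi^{\vv}=\kappa(w),\quad\varphi^{\hh}=Fd_1(\chi).
\]
It is determined up to isomorphism. If $\varphi$ is invertible, then so is $\chi$, and hence so are both factors.

For any $g\colon C\to B$, the 1-cell $g^{\two}$ is a map of fibrations from $d_0$ to $d_0$. So by Lemma \ref{lem:maps}, \emph{every $Fg$ preserves canonical factorizations}.

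\begin{lem}\label{lem:diagonal}
Let $g\colon C\to B$ be a 1-cell.
\begin{enumerate}
\item For every $\varphi\colon y\to Fg(z)$ in $FB$, we have $\varphi^{\hh}=Fg(\psi)\circ\iota$ for some $\psi\colon z'\to z$ and some invertible $\iota$.
\item If $Fg$ inverts a morphism $\varphi$ of $FC$, then $\varphi^{\hh}$ is invertible.
\item If $\varphi$ is vertical, then $\varphi^{\hh}$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $j\colon B/g\to B^{\two}$ and $q\colon B/g\to C$ be the projections, so that $d_1j\cong gq$. Let $t\colon C\to B/g$ be given by $jt\cong ig$ and $qt\cong1$. Choose an $F(d_0j)$-cartesian lift $\chi$ of $\varphi$ with codomain $Ft(z)$. By (F4), $j$ is a map of fibrations, so $Fj(\chi)$ is an $Fd_0$-cartesian lift of $\varphi$ at $Fi(Fg(z))$. We may therefore compute $\varphi^{\hh}$ as $F(d_1j)(\chi)$, and take $\psi=Fq(\chi)$.

(2): Let $\pi_1,\pi_2\colon K\to C$ be the pullback of $g$ along itself, with diagonal $\Delta\colon C\to K$. Then $FK$ is the pullback of $Fg$ along itself. For $\varphi\colon a\to b$ with $Fg(\varphi)$ invertible, it contains the morphism
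\[
\widetilde\varphi=(\varphi,1_b)\colon(a,b,Fg(\varphi))\to(b,b,1)=F\Delta(b).
\]
Applying (1) to $\Delta$ gives $\widetilde\varphi^{\,\hh}\cong F\Delta(\psi)$ for some $\psi$. Applying $F\pi_1$ and $F\pi_2$ then gives $\varphi^{\hh}\cong\psi\cong(1_b)^{\hh}$, which is invertible.

(3): We have $\kappa(w)=Fd_1((F\varepsilon)_w)$, and $(F\varepsilon)_w$ is inverted by $Fd_0$. Apply (2) to $(F\varepsilon)_w$, and then apply $Fd_1$.
\end{proof}

\begin{prop}\label{prop:ofs}
The following hold for every object $C$ and every 1-cell $g\colon C\to B$.
\begin{enumerate}
\item The functor $\kappa\colon F(C^{\two})\to(FC)^{\two}$ is fully faithful.
\item The vertical and horizontal morphisms form an orthogonal factorization system on $FC$, and $Fg$ preserves both classes.
\item Every horizontal morphism of $FC$ is $Fg$-cartesian.
\item Every horizontal morphism $y\to Fg(z)$ has the form $Fg(\gamma)\circ\iota$, with $\gamma\colon z'\to z$ horizontal and $\iota$ invertible.
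\end{enumerate}
\end{prop}

\begin{proof}
\step{The functor $\kappa$ is conservative.} Put $D=C^{\two}$, and let $\zeta\colon w\to w'$ in $FD$ be inverted by $Fd_0$ and $Fd_1$. By Lemma \ref{lem:diagonal}(2) we have $\zeta\cong\kappa(W)$, where $W\to Fi(w')$ is the cartesian lift of $\zeta$ to $F(D^{\two})$. For $k=0,1$, the functor $F(d_k^{\two})$ sends this lift to a cartesian lift of an isomorphism. Hence $F(d_k^{\two})(W)$ lies in the essential image of $Fi$.

A morphism in an arrow category is invertible exactly when both its components are. So $i\colon D\to D^{\two}$ exhibits $D$ as the limit of
\[
C\xrightarrow{\;i\;}C^{\two}\xleftarrow{\;d_0^{\two}\;}D^{\two}\xrightarrow{\;d_1^{\two}\;}C^{\two}\xleftarrow{\;i\;}C .
\]
This limit is formed from two pullbacks, so $F$ preserves it. Thus $W$ lies in the essential image of $Fi$, and $\kappa(W)$ is invertible.

\step{Full faithfulness.} Let $\chi\colon w\to Fi(b)$ be an $Fd_0$-cartesian lift of $\varphi$. Cartesianness and the adjunction $Fd_1\dashv Fi$ give, for each $w'$, a bijection
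\begin{equation}\label{eq:coreflect}
F(C^{\two})(w',w)\cong(FC)^{\two}(\kappa w',\varphi),\qquad\zeta\mapsto(1,Fd_1(\chi))\circ\kappa(\zeta).
\end{equation}
For an arbitrary $w$, the morphism $(F\eta)_w\colon w\to F(i\,d_1)(w)$ lies over $\kappa(w)$, and its image under $Fd_1$ is the identity. So (1) will follow from \eqref{eq:coreflect} once we know that $(F\eta)_w$ is cartesian.

Write $(F\eta)_w=\chi\circ\zeta$, with $\chi$ cartesian and $Fd_0(\zeta)$ invertible. By Lemma \ref{lem:diagonal}(3), $Fd_1(\chi)=\kappa(w)^{\hh}$ is invertible, and hence so is $Fd_1(\zeta)$. Therefore $\zeta$ is invertible, as required.

\step{The factorization system.} By (1) and \eqref{eq:coreflect}, canonical factorizations have the following property:
\begin{itemize}
\item[$(*)$] if $v$ is vertical and $\beta v=\varphi\alpha$, then there is a unique $\delta$ with $\delta v=\varphi^{\vv}\alpha$ and $\varphi^{\hh}\delta=\beta$.
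\end{itemize}
In particular, $\varphi$ is horizontal whenever $\varphi^{\vv}$ is invertible.

Vertical morphisms compose. Indeed, $F$ preserves the pullback $C^{\two}\times_CC^{\two}$, so a composable pair of vertical morphisms is induced by a composable pair of 2-cells.

Now put $\psi=\varphi^{\hh}$. Applying $(*)$ to $\psi^{\hh}\circ(\psi^{\vv}\varphi^{\vv})=\varphi$ gives a $\delta$ with $\delta\psi^{\vv}\varphi^{\vv}=\varphi^{\vv}$ and $\psi\delta=\psi^{\hh}$. Uniqueness in $(*)$ for $\varphi$ gives $\delta\psi^{\vv}=1$, and uniqueness in $(*)$ for $\psi$ then gives $\psi^{\vv}\delta=1$. So $\varphi^{\hh}$ is horizontal, and we have a factorization system. (This passage from a coreflection to a factorization system is standard; compare \cite{IK}.)

It follows that $\varphi$ is horizontal exactly when $\varphi^{\vv}$ is invertible. As $Fg$ preserves canonical factorizations, it preserves both classes. This proves (2).

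\step{Horizontal morphisms are cartesian.} Let $\gamma\colon z'\to z$ be horizontal, with cartesian lift $\chi\colon w\to Fi(z)$. Since $\kappa(w)$ is invertible, so is the cartesian morphism $(F\eta)_w$ over it. Since $\chi=Fi(\gamma^{\hh})\circ(F\eta)_w$, the morphism $Fi(\gamma)$ is $Fd_0$-cartesian.

The 1-cell $g$ induces a map of fibrations $C^{\two}\to B/g$ over $g$. Its composite with $i$ is the 1-cell $t$ in the proof of Lemma \ref{lem:diagonal}(1). Hence $Ft(\gamma)$ is cartesian over $FB$. But $q\dashv t$ with invertible counit, so $Ft$ is a fully faithful functor over $FB$, and therefore reflects cartesian morphisms. This proves (3).

\step{Horizontal morphisms lift.} If $\varphi\colon y\to Fg(z)$ is horizontal, then $\varphi^{\vv}$ is invertible. So Lemma \ref{lem:diagonal}(1) gives $\varphi=Fg(\psi)\circ\iota_0$ with $\iota_0$ invertible. Then $Fg(\psi^{\vv})\cong\varphi^{\vv}$ is invertible, and we may take $\gamma=\psi^{\hh}$. This proves (4).
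\end{proof}

\begin{cor}\label{cor:powers}
If $\A$ has a terminal object $1$, then $\kappa$ is an equivalence onto the full subcategory of $(FC)^{\two}$ on the morphisms inverted by $FC\to F1$. In particular, if $F$ also preserves the terminal object, then it preserves powers by $\two$.
\end{cor}

\begin{proof}
All 2-cells into $1$ are invertible, so $FC\to F1$ inverts the vertical morphisms. By Lemma \ref{lem:diagonal}(2) it inverts no others.
\end{proof}

\section{Recognizing lax conical colimits of representables}\label{sec:colimits}

We now produce generic elements. Wide pullbacks give elements with a universal property which involves only invertible 2-cells. Proposition \ref{prop:ofs} then extends this property to arbitrary morphisms. The following is a bicategorical form of Taylor's candidates \cite{Taylor}; compare also \cite{Osmond}.

\begin{defn}
Let $F\colon\A\to\Cat$ be a pseudofunctor. An element $x\in FA$ is \emph{pseudo-generic} if, for all $f\colon A\to B$ and $g\colon C\to B$, the functor
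\[
\{(h\colon A\to C,\ \mu\colon f\cong gh)\}\to\{(z\in FC,\ \iota\colon Ff(x)\cong Fg(z))\}
\]
given by $(h,\mu)\mapsto(Fh(x),(F\mu)_x)$ is an equivalence of groupoids. The morphisms on the two sides are the isomorphisms $h\cong h'$ and $z\cong z'$ compatible with the given data.
\end{defn}

We use the following form of Freyd's initial object theorem \cite[Proposition 2.3.2]{NRS}: a locally small, complete $\infty$-category with a small weakly initial set has an initial object. Completeness follows from the existence of small products and pullbacks \cite[Proposition 4.4.2.6]{Lurie}. We need only the case of a 2-category whose 2-cells are all invertible.

\begin{lem}\label{lem:exist}
Suppose that $\A$ has wide pullbacks, and that $F\colon\A\to\Cat$ preserves them and satisfies the solution set condition. Then every element of $F$ is isomorphic to some $Ff(x)$ with $x$ pseudo-generic.
\end{lem}

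\begin{proof}
Let $\mathscr{E}$ be the 2-category whose objects are the elements $(A,x)$ of $F$, whose 1-cells $(A,x)\to(C,z)$ are the pairs $(h,Fh(x)\cong z)$, and whose 2-cells are the compatible invertible 2-cells of $\A$. Since $F$ preserves wide pullbacks, $\mathscr{E}$ has wide pullbacks, formed as in $\A$.

For an element $(B_0,y)$, the slice $\mathscr{E}/(B_0,y)$ therefore has small products and pullbacks. The solution set gives it a small weakly initial set. So it has an initial object $(A,x)\to(B_0,y)$.

Consequently every 1-cell of $\mathscr{E}$ with codomain $(A,x)$ has a contractible groupoid of sections. Taking pullbacks, we see that the groupoid of lifts of $(f,1)\colon(A,x)\to(B,Ff(x))$ through any 1-cell $(C,z)\to(B,Ff(x))$ is contractible. These groupoids are the homotopy fibres of the functor in the definition, so $x$ is pseudo-generic.
\end{proof}

\begin{lem}\label{lem:lift}
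Let $\A$ and $F$ be as in Section \ref{sec:factor}, and let $x\in FA$ be pseudo-generic. Suppose given $f\colon A\to B$, $g\colon C\to B$, $z\in FC$ and $\varphi\colon Ff(x)\to Fg(z)$. Call
\[
(h\colon A\to C,\quad\nu\colon f\Rightarrow gh,\quad\gamma\colon Fh(x)\to z)
\]
a \emph{lift} of $\varphi$ if $\gamma$ is horizontal and $\varphi=Fg(\gamma)\circ(F\nu)_x$. Then a lift exists. Moreover, for any two lifts $(h,\nu,\gamma)$ and $(h',\nu',\gamma')$ there is exactly one invertible $\sigma\colon h\Rightarrow h'$ with
\[
g\sigma\circ\nu=\nu',\qquad\gamma'\circ(F\sigma)_x=\gamma .
\]
\end{lem}

\begin{proof}
Apply pseudo-genericity to $f$ and $d_0\colon B^{\two}\to B$, and use Proposition \ref{prop:ofs}(1). This gives:
\begin{itemize}
\item[$(\dagger)$] the assignment $\nu\mapsto(F\nu)_x$ is an equivalence from the groupoid of 2-cells with domain $f$ to the groupoid of vertical morphisms with domain $Ff(x)$.
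\end{itemize}
The morphisms of these groupoids are the isomorphisms under $f$ and under $Ff(x)$ respectively.

\step{Existence.} By Proposition \ref{prop:ofs}(2) and $(\dagger)$, we have $\varphi=\psi\circ(F\nu_0)_x$ for some $\nu_0\colon f\Rightarrow k$ and some horizontal $\psi$. By Proposition \ref{prop:ofs}(4), $\psi=Fg(\gamma_0)\circ\iota$ with $\gamma_0\colon z'\to z$ horizontal and $\iota\colon Fk(x)\cong Fg(z')$. Pseudo-genericity gives $h$, $\mu\colon k\cong gh$ and $\iota'\colon Fh(x)\cong z'$ with $\iota=Fg(\iota')\circ(F\mu)_x$. Then $(h,\mu\nu_0,\gamma_0\iota')$ is a lift.

\step{Uniqueness.} Two lifts give two factorizations of $\varphi$ as a vertical morphism followed by a horizontal one. We obtain in turn:
\begin{enumerate}
\item a unique isomorphism $\iota$ with $\iota\circ(F\nu)_x=(F\nu')_x$ and $Fg(\gamma')\circ\iota=Fg(\gamma)$;
\item a unique invertible $\tau\colon gh\Rightarrow gh'$ with $\tau\nu=\nu'$ and $(F\tau)_x=\iota$, by $(\dagger)$;
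\item a unique isomorphism $\iota'$ with $Fg(\iota')=\iota$ and $\gamma'\iota'=\gamma$, since $\gamma$ and $\gamma'$ are $Fg$-cartesian;
\item a unique invertible $\sigma$ with $g\sigma=\tau$ and $(F\sigma)_x=\iota'$, by pseudo-genericity.
\end{enumerate}
This $\sigma$ satisfies the two required equations. Conversely, if $\sigma$ satisfies them, then $(F(g\sigma))_x$, $g\sigma$ and $(F\sigma)_x$ satisfy the conditions defining $\iota$, $\tau$ and $\iota'$. So $\sigma$ is unique.
\end{proof}

\begin{thm}\label{thm:F}
Let $\A$ be a bicategory with wide pullbacks, equalizers and powers by $\two$. For a pseudofunctor $F\colon\A\to\Cat$ the following are equivalent:
\begin{enumerate}
\item $F$ is a lax conical colimit of representables;
\item the following conditions hold:
\begin{enumerate}
\item $F$ satisfies the solution set condition;
\item $F$ preserves wide pullbacks and fibrations;
\item $F$ is full on equalizers.
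\end{enumerate}
\end{enumerate}
If $\A$ has a terminal object, then \textnormal{(c)} may be omitted.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: The elements $(m,1_{P_m})$ form a solution set. The pseudofunctor $\A\to[\M^{\op},\Cat]$ given by $C\mapsto\A(P_{(-)},C)$ preserves limits, and it preserves fibrations by (F6). Now apply Lemma \ref{lem:groth}.

$(2)\Rightarrow(1)$: Applying Lemma \ref{lem:exist} to each member of a solution set, we get a solution set of pseudo-generic elements $(P_m,x_m)$. These are the objects of a 2-category $\mathscr{M}$. A 1-cell $(A,x)\to(C,z)$ is a pair $(h,\gamma)$ with $h\colon A\to C$ and with $\gamma\colon Fh(x)\to z$ horizontal. A 2-cell $(h,\gamma)\Rightarrow(h',\gamma')$ is an invertible $\sigma\colon h\Rightarrow h'$ with $\gamma'\circ(F\sigma)_x=\gamma$. Composition is given by $(k,\gamma')(h,\gamma)=(kh,\gamma'\circ Fk(\gamma))$, which is a 1-cell by Proposition \ref{prop:ofs}(2).

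\step{The 1-cells of $\mathscr{M}$ have no nontrivial automorphisms.} Let $\sigma$ be an automorphism of $(h,\gamma)\colon(A,x)\to(C,z)$.

Suppose first that $\A$ has a terminal object. Take $f\colon A\to1$, $g\colon C\to1$ and the unique $\nu\colon f\Rightarrow gh$. Then $\sigma$ is an automorphism of the lift $(h,\nu,\gamma)$ of $Fg(\gamma)\circ(F\nu)_x$. So $\sigma=1$ by Lemma \ref{lem:lift}.

Suppose instead that (c) holds. Let $e\colon E\to C$ be the equalizer of $1_C$ with itself, so that a 1-cell into $E$ is a 1-cell into $C$ with an automorphism. Let $s\colon A\to E$ correspond to $(h,\sigma)$, and let $c\colon C\to E$ correspond to $(1_C,1)$. The equation $\gamma\circ(F\sigma)_x=\gamma$ says that $\gamma$ is a morphism between the images of $Fs(x)$ and $Fc(z)$ in the equalizer of $1_{FC}$ with itself. By (c), we have $\gamma=Fe(\varphi)$ for some $\varphi\colon Fs(x)\to Fc(z)$.

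Choose a lift $(k,\nu,\gamma')$ of $\varphi$. The 2-cell $\nu\colon s\Rightarrow ck$ amounts to a 2-cell $\nu_0\colon h\Rightarrow k$ with $\nu_0\sigma=\nu_0$. Applying $Fe$ gives $\gamma=\gamma'\circ(F\nu_0)_x$. So $(h,1,\gamma)$ and $(k,\nu_0,\gamma')$ are both lifts of $\gamma$, relative to the 1-cells $h$ and $1_C$. By Lemma \ref{lem:lift} the 2-cell $\nu_0$ is invertible, and so $\sigma=1$.

\step{The indexing category.} It follows that $\mathscr{M}$ is biequivalent to the category $\M$ with the same objects and with isomorphism classes of 1-cells as morphisms. Choose a representative $(P_u,\gamma_u)$ of each class $u$. The unique 2-cells of $\mathscr{M}$ comparing composites and identities with their representatives make $P\colon\M\to\A$ a pseudofunctor.

\step{The equivalence.} We use the formula of \cite[Proposition 3.11]{Walker} to define
\[
\Lambda_C\colon\lax{m\in\M}\A(P_m,C)\to FC .
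\]
It sends $(m,f)$ to $Ff(x_m)$, and $(u,\nu)\colon(m,f)\to(n,g)$ to $Fg(\gamma_u)\circ(F\nu)_{x_m}$. This is a functor because $F$ sends 2-cells to natural transformations and the constraints of $P$ are 2-cells of $\mathscr{M}$. It is natural in $C$, and it is essentially surjective because the $x_m$ form a solution set.

Every $\varphi\colon Ff(x_m)\to Fg(x_n)$ has a lift, and we may take it to be of the form $(P_u,\nu,\gamma_u)$. So $\Lambda_C$ is full. If $(P_{u'},\nu',\gamma_{u'})$ is another lift, then Lemma \ref{lem:lift} gives a 2-cell $\sigma\colon(P_u,\gamma_u)\Rightarrow(P_{u'},\gamma_{u'})$ of $\mathscr{M}$ with $g\sigma\circ\nu=\nu'$. Then $u=u'$, so $\sigma=1$, so $\nu=\nu'$. Thus $\Lambda_C$ is faithful.
\end{proof}

\section{Recognizing lax familial pseudofunctors}\label{sec:familial}

To pass from the pseudofunctors $\B(X,T-)$ to $T$, we must account for variation in $X$. We first restate the pasting condition of Theorem \ref{thm:walker} in terms of horizontal morphisms, and then in terms of cartesian ones.

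\begin{lem}\label{lem:horizontal}
A pseudofunctor $T\colon\A\to\B$ is lax familial if and only if each $\B(X,T-)$ is a lax conical colimit of representables and each transformation $\B(f,T-)$ preserves horizontal morphisms.
\end{lem}

\begin{proof}
We may assume condition (1) of Theorem \ref{thm:walker}. If precomposition preserves horizontal morphisms, then the pasting in condition (2) is a composite of horizontal morphisms, and so is a generic cell.

Conversely, assume (2). Let $f\colon X\to Y$ be a 1-cell, and let $\psi$ be horizontal in $\B(Y,TD)$. By Remark \ref{rem:model}, $\psi$ is isomorphic to the image, under some $\ell\colon P_n\to D$, of a morphism $(u,1)\colon(m,P_u)\to(n,1)$. That is, $\psi\cong T\ell\cdot\phi$ for a generic cell $\phi\colon Tk\cdot\sigma\Rightarrow\omega$ with $\sigma$ and $\omega$ lax-generic.

Choose an invertible $\theta\colon Th\cdot\delta\Rightarrow\sigma f$ with $\delta$ lax-generic. Then $\theta$ is a generic cell, so $\phi f\circ(Tk\cdot\theta)$ is horizontal. Hence $\phi f$ is horizontal, and so is $\psi f\cong T\ell\cdot\phi f$.
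\end{proof}

\begin{lem}\label{lem:cartesian}
Suppose that $\A$ has powers by $\two$, and that $F,G\colon\A\to\Cat$ are lax conical colimits of representables. For a pseudonatural transformation $\tau\colon F\Rightarrow G$ the following are equivalent:
\begin{enumerate}
\item $\tau$ preserves horizontal morphisms;
\item for each fibration $p\colon E\to C$, the functor $\tau_E$ sends $Fp$-cartesian morphisms to $Gp$-cartesian morphisms.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:groth}, a morphism $(u,\theta)$ of $FE$ or $GE$ is cartesian exactly when $\theta$ is a $p$-cartesian 2-cell.

$(1)\Rightarrow(2)$: Such a morphism of $FE$ factors as $(u,1)\circ(F\theta)_{(m,1)}$. The image of $(u,1)$ under $\tau_E$ is horizontal, and hence cartesian. Writing $\tau(m,1)=(m',x')$, the image of the other factor is isomorphic to $(G\theta)_{(m',x')}=(1,\theta x')$, which is also cartesian.

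$(2)\Rightarrow(1)$: A 2-cell $\theta$ into $C$ is invertible exactly when $i\theta$ is $d_0$-cartesian. So a morphism $\psi$ of $FC$ is horizontal exactly when $Fi(\psi)$ is $Fd_0$-cartesian, and the same holds for $G$. Now take $p=d_0$.
\end{proof}

\begin{thm}\label{thm:T}
Let $\A$ be a bicategory with wide pullbacks, equalizers and powers by $\two$, and let $\B$ be any bicategory. For a pseudofunctor $T\colon\A\to\B$ the following are equivalent:
\begin{enumerate}
\item $T$ is lax familial;
\item $T$ satisfies the solution set condition, preserves wide pullbacks and fibrations, and is full on equalizers.
\end{enumerate}
If $\A$ has a terminal object, then fullness on equalizers may be omitted.
\end{thm}

\begin{proof}
Limits and fibrations in $\B$ are defined representably. So (2) says two things: that each $\B(X,T-)$ satisfies condition (2) of Theorem \ref{thm:F}, and that each $\B(f,T-)$ satisfies condition (2) of Lemma \ref{lem:cartesian}. By those results, this is equivalent to the criterion of Lemma \ref{lem:horizontal}.
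\end{proof}

\begin{rem}
In a 1-category every morphism is a fibration, and powers by $\two$ are trivial. So a pseudofunctor from a complete category to a bicategory is lax familial if and only if it satisfies the solution set condition, preserves wide pullbacks, and sends every morphism to a fibration. When the codomain is also a 1-category, this is the classical criterion for a parametric right adjoint.
\end{rem}

\section{Removing the completeness hypothesis}\label{sec:general}

When $\A$ lacks limits, we can use the limits and fibrations of its presheaves instead. Let $\A$ be any small bicategory, with Yoneda embedding $\yo\colon\A\to\PA=[\A^{\op},\Cat]$. Each $F\colon\A\to\Cat$ has an essentially unique cocontinuous extension $\widehat F\colon\PA\to\Cat$, which sends $Z$ to its $F$-weighted colimit.

An object $Q\in\PA$ is a \emph{retract of a representable} if $1_Q$ is isomorphic to a composite $Q\to\yo A\to Q$. We call $\A$ \emph{Cauchy complete} if every such $Q$ is equivalent to a representable. For a 1-category this means that idempotents split.

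\subsection{Weights}

\begin{thm}\label{thm:weights}
Let $\A$ be a small bicategory. For a pseudofunctor $F\colon\A\to\Cat$ the following are equivalent:
\begin{enumerate}
\item $F\simeq\lax{m\in\M}\PA(Q_m,\yo-)$ for a category $\M$ and a pseudofunctor $Q\colon\M\to\PA$ whose values are retracts of representables;
\item $\widehat F$ preserves wide pullbacks and fibrations.
\end{enumerate}
In particular, if $\A$ is Cauchy complete, then \textnormal{(2)} holds if and only if $F$ is a lax conical colimit of representables.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Each $\PA(Q_m,-)$ is a retract of an evaluation pseudofunctor, and so is cocontinuous. Hence
\begin{equation}\label{eq:extension}
\widehat F\simeq\lax{m\in\M}\PA(Q_m,-),
\end{equation}
since both sides are cocontinuous extensions of $F$. Now apply Theorem \ref{thm:F} to $\PA$.

$(2)\Rightarrow(1)$: The colimit cocone $FA\times ZA\to\widehat FZ$ is jointly essentially surjective. Indeed, the identity of $\widehat FZ$ factors up to isomorphism through the full image of the cocone. So every element of $\widehat F$ is isomorphic to the image of an element of some $\widehat F(\yo A)\simeq FA$, and these elements form a solution set. As $\PA$ is complete, Theorem \ref{thm:F} gives an equivalence \eqref{eq:extension} for some $Q\colon\M\to\PA$.

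By the same observation, the element $(m,1_{Q_m})$ is isomorphic to $(n,\zeta k)$ for some $k\colon Q_n\to\yo A$ and $\zeta\colon\yo A\to Q_m$. Such an isomorphism includes an invertible 2-cell $1_{Q_m}\cong\zeta kQ_u$. So $Q_m$ is a retract of $\yo A$, and restricting \eqref{eq:extension} along $\yo$ gives (1).

Finally, if $\A$ is Cauchy complete, then $Q$ factors through $\yo$ up to equivalence.
\end{proof}

\begin{rem}
The last assertion holds for all $F$ only if $\A$ is Cauchy complete. Let $Q$ be a retract of a representable, and put $F=\PA(Q,\yo-)$. Then $\widehat F\simeq\PA(Q,-)$ satisfies (2). If $F$ has the form \eqref{eq:form}, then \eqref{eq:extension} gives $\M\simeq\widehat F1\simeq1$. Hence $\PA(Q,-)\simeq\PA(\yo P_m,-)$, and $Q$ is representable.
\end{rem}

\subsection{Left Kan extensions}

For $T\colon\A\to\B$ between small bicategories, put $F_X=\B(X,T-)$. The left Kan extension $\lan_T\colon\PA\to\PB$ is given by $(\lan_TZ)(X)=\widehat{F_X}(Z)$. One of Walker's motivations is that $\lan_T$ is easy to compute when $T$ is lax familial. We can now show that $\lan_T$ also detects this property.

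\begin{thm}\label{thm:lan}
Let $\A$ and $\B$ be small bicategories, with $\A$ Cauchy complete. For a pseudofunctor $T\colon\A\to\B$ the following are equivalent:
\begin{enumerate}
\item $T$ is lax familial;
\item $\lan_T$ preserves wide pullbacks and fibrations.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ does not need Cauchy completeness.
\end{thm}

\begin{proof}
For $f\colon X\to Y$, let $\widehat{F_f}\colon\widehat{F_Y}\Rightarrow\widehat{F_X}$ be the extension of $F_f=\B(f,T-)$. Limits in $\PB$ are pointwise. So by (F6), condition (2) says that:
\begin{enumerate}
\item[(a)] each $\widehat{F_X}$ preserves wide pullbacks and fibrations;
\item[(b)] each $\widehat{F_f}$ satisfies condition (2) of Lemma \ref{lem:cartesian}.
\end{enumerate}
By Theorem \ref{thm:weights}, (a) holds if each $F_X$ is a lax conical colimit of representables, and conversely when $\A$ is Cauchy complete.

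Assume now that each $F_X$ has this form. Then so does each $\widehat{F_X}$, by \eqref{eq:extension} with $Q=\yo P$. By Lemma \ref{lem:cartesian}, (b) says that each $\widehat{F_f}$ preserves horizontal morphisms.

By Remark \ref{rem:model}, the equivalence $\widehat{F_Y}(\yo A)\simeq F_Y(A)$ identifies the horizontal morphisms on the two sides. Moreover, a horizontal morphism $(u,\theta)\colon(m,\zeta')\to(n,\zeta)$ of $\widehat{F_Y}(Z)$ is isomorphic to the image under $\zeta\colon\yo P_n\to Z$ of the horizontal morphism $(u,1)$ of $\widehat{F_Y}(\yo P_n)$. By pseudonaturality, $\widehat{F_f}$ therefore preserves horizontal morphisms if and only if $F_f$ does. Lemma \ref{lem:horizontal} completes the proof.
\end{proof}

\subsection{Wide pullbacks of bounded size}

Section \ref{sec:factor} used only finite limits, and so it also shows what happens when the wide pullbacks are bounded in size. Let $\lambda$ be an infinite regular cardinal. Call $G\colon\A\to\Cat$ \emph{$\lambda$-flat} if $\widehat G$ preserves pullbacks, powers by $\two$, and products of fewer than $\lambda$ objects.

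\begin{thm}\label{thm:flat}
Let $\A$ be a small bicategory. For a pseudofunctor $F\colon\A\to\Cat$ the following are equivalent:
\begin{enumerate}
\item $F\simeq\lax{m\in\M}G_m$ for a category $\M$ and a pseudofunctor $G\colon\M^{\op}\to[\A,\Cat]$ with $\lambda$-flat values;
\item $\widehat F$ preserves fibrations, and wide pullbacks of fewer than $\lambda$ 1-cells.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Let $L\colon\PA\to[\M^{\op},\Cat]$ have components $\widehat{G_m}$. Then $\widehat F\simeq\int\circ L$, since both are cocontinuous extensions of $F$. The pseudofunctor $L$ preserves the wide pullbacks in question. It also preserves comma objects, and hence fibrations by (F5). Now apply Lemma \ref{lem:groth}.

$(2)\Rightarrow(1)$: Put $\M=\widehat F1$. Every $Z\to1$ in $\PA$ is a fibration, and every 1-cell of $\PA$ is a map between these fibrations. By Lemma \ref{lem:maps}, $\widehat F$ lifts to the bicategory of fibrations over $\M$. So $\widehat F\simeq\int\circ L$ for some $L\colon\PA\to[\M^{\op},\Cat]$, whose component $L_mZ$ is the pullback of $\widehat FZ\to\M$ along $m\colon1\to\M$.

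Each $L_m$ preserves the terminal object and the given wide pullbacks, and hence products of fewer than $\lambda$ objects. It preserves powers by $\two$ by Corollary \ref{cor:powers}. Since $\int$ is cocontinuous and reflects equivalences, $L$ is cocontinuous. Hence $L_m\simeq\widehat{G_m}$ for $G_m=L_m\yo$, and so $G_m$ is $\lambda$-flat. Restricting along $\yo$ gives (1).
\end{proof}

\section{Examples}\label{sec:examples}

We end with three examples showing that the form of Theorems \ref{thm:F} and \ref{thm:T} cannot be simplified in the obvious ways. The first shows that fibrations cannot be replaced by limits.

\begin{example}\label{ex:nolimits}
On $\A=\Cat$, the 2-functors sending $C$ to $C$, to $C^{\two}$ and to $\two\times C^{\two}$ are lax conical colimits of representables. They are also lax familial as 2-functors $\Cat\to\Cat$; for instance $\Cat(X,\two\times C^{\two})\cong\two^X\times\Cat(X\times\two,C)$. Let $FC$ be the pullback of
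\[
\two\times C^{\two}\xrightarrow{\ \mathrm{ev}\ }C\xleftarrow{\ d_1\ }C^{\two},
\]
which may be computed strictly since $d_1$ is an isofibration.

Then $F1=\two$. The objects of $FC$ over $0$ are the diagrams $c'\to a'\to b'$ in $C$, and those over $1$ are the diagrams $a\to b\leftarrow c$. In particular $F$ satisfies the solution set condition. A morphism from an object of the first kind to one of the second gives morphisms from $c'$ to both $a$ and $c$. If $C$ is the free category on the cospan $a\to b\leftarrow c$, there is no such $c'$. So $FC\to F1$ is not a fibration. Thus $F$ is not a lax conical colimit of representables, and is not lax familial.

However, limits commute with pullbacks. So any weighted cone in $\Cat$ which the three given 2-functors send to a limit cone is also sent to one by $F$. Hence there is no class of cones for which the solution set condition, together with sending those cones to limit cones, characterizes either property.
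\end{example}

The next example shows that wide pullbacks of every size are needed.

\begin{example}
Let $\A=\Set$, and let $\lambda$ be an infinite regular cardinal. Define the discrete category
\[
FS=\operatorname*{colim}_{\alpha<\lambda}\Set([\alpha,\lambda),S).
\]
Then $F$ satisfies the solution set condition and preserves $\lambda$-small limits. It preserves fibrations, since every functor between discrete categories is one. But the class of $1_\lambda$ lies in the image of every $F[\alpha,\lambda)\to F\lambda$, while the sets $[\alpha,\lambda)$ have empty intersection and $F\emptyset=\emptyset$. So $F$ does not preserve wide pullbacks, and is not a lax conical colimit of representables.
\end{example}

Finally, fullness on equalizers cannot be omitted when there is no terminal object.

\begin{example}
Let $\A$ be the 2-category of small groupoids, faithful functors and natural transformations. It has wide pullbacks, equalizers and powers by $\two$, all formed as in $\Cat$. Define a groupoid $FC$ as follows. Its objects are the pairs $(c,s)$ with $s$ an automorphism of $c\in C$ of order exactly two. Its morphisms $(c,s)\to(c',s')$ are the sets $\{f,fs\}$, where $f\colon c\to c'$ satisfies $fs=s'f$.

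Let $\Sigma$ be the one-object groupoid on $\mathbb{Z}/2$. The unique object of $F\Sigma=1$ is a solution set. Every functor between groupoids is a fibration in Street's sense, so $F$ preserves fibrations.

A faithful functor $C\to B$ is equivalent over $B$ to the covering associated with a functor $S\colon B\to\Set$, and wide pullbacks correspond to products of such functors. The functor $FC\to FB$ is then the covering whose fibre at $(b,s)$ is the set of fixed points of $s$ in $Sb$. Fixed points commute with products, so $F$ preserves wide pullbacks.

Yet the equalizer of $1_\Sigma$ with itself is $\Sigma+\Sigma$, and its comparison functor $1+1\to1$ is not full. So $F$ satisfies (a) and (b) of Theorem \ref{thm:F}, and is not a lax conical colimit of representables.
\end{example}

\end{document}
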